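\documentclass[a4paper,11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\fa}{\mathtt{forall}}
\newcommand{\ex}{\mathtt{exists}}
\newcommand{\wt}{\mathtt{weight}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Tight lower bounds for components in graph timelines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A \emph{graph timeline} is a sequence of $t$ undirected graphs on $n$ vertices, known in advance, in which consecutive graphs differ in one edge.
Its connected components can be indexed in $O(\log n)$ time per update and then queried in $O(\log n)$ time.
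The logarithmic lower bounds for dynamic connectivity do not explain these running times, as they rely on the future being unknown.
We prove matching unconditional lower bounds in two models.
\begin{itemize}
\item In the group model, computing the weights of $t$ given components takes $\Omega(t\log n)$ additions and subtractions, even if every graph is a union of paths. The same holds for offline path sums in dynamic trees. The best earlier bound we know of is $\Omega(t\log\log n)$. Moreover, $o(t\log n)$ preprocessing forces query time $n^{\Omega(1)}$.
\item A structure that confirms connectivity by following stored shortcuts needs $\Omega(\log n)$ steps per query if it has size $O(t\log n)$, and $n^{\Omega(1)}$ steps if it has size $O(t)$. For such structures this answers a question of Karczmarz and Łącki.
\end{itemize}
The first bound is obtained by turning the volume of a hyperbolic 3-manifold into a large determinant of a matrix of paths.
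\end{abstract}

\section{Introduction}

This paper asks how much can be gained by knowing all updates of a dynamic graph in advance.
We use the model of Łącki and Sankowski~\cite{LS13}.
The input is a sequence of graphs $G_1,\ldots,G_t$, called \emph{versions}, on a common set $V$ of $n\le t$ vertices.
Each version arises from the preceding one by inserting or deleting an edge.
Edges may carry weights, which are chosen at every insertion.
We consider two queries:
\begin{itemize}
\item $\fa(u,v,i,j)$ --- are $u$ and $v$ connected in all of $G_i,\ldots,G_j$?
\item $\wt(v,i)$ --- what is the total weight of the edges in the component of $v$ in $G_i$?
\end{itemize}

Karczmarz and Łącki~\cite{KL15} answer $\fa$ queries in $O(\log n)$ time after $O(m+t\log n)$ preprocessing, where $m$ is the number of edges present in all versions.
Their structure supports $\wt$ queries within the same bounds.
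They ask whether queries can be made faster without slowing down the preprocessing.
It is equally natural to ask whether the $O(\log n)$ cost per update, which goes back to Eppstein~\cite{Epp94}, is necessary.

We show that the cost per update is optimal in the group model, and that the query time is optimal among structures that follow shortcuts.
In both models the algorithm sees the whole timeline and may spend unlimited time deciding what to store.

\subsection{Related work}

Eppstein~\cite{Epp94} maintains a minimum spanning tree offline in logarithmic time per update.
Peng, Sandlund and Sleator~\cite{PSS19} obtain the same bound for 2- and 3-edge and vertex connectivity.
These results are often compared with the $\Omega(\log n)$ bounds of Pătraşcu and Demaine~\cite{PD06} for dynamic connectivity and partial sums.
Those proofs, however, measure the information passed from earlier operations to later ones.
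They do not apply to an algorithm that reads all its input first and then works in any order.
Indeed, in the cell-probe model such an algorithm needs only a linear number of probes.

Much less is known about offline problems.
In the group model, Chazelle~\cite{Cha97} proved that $n$ orthogonal range sums over $n$ points in the plane need $\Omega(n\log\log n)$ operations.
This problem can be encoded by a timeline on a fixed path, which gives $\Omega(t\log\log n)$ for $\wt$ queries.
We are not aware of a better bound that allows subtraction.
Chazelle's proof rests on the determinant bound of Morgenstern~\cite{Mor73}, and so does ours.
On a fixed path this method cannot give more, because the matrices that arise have polylogarithmic hereditary discrepancy.

As for queries, the cell-probe bounds for persistent structures~\cite{Pat11} give only $\Omega(\log n/\log\log n)$ when the space is $\Theta(t\log n)$.
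For a single path, linearly many shortcuts suffice to reach any vertex in an inverse-Ackermann number of steps~\cite{Yao82,AS87}.

The lower bounds of~\cite{KL15} concern a different query, $\ex$, and are conditional.
One of their assumptions, the 3SUM hypothesis, has recently been refuted~\cite{AV26}.
Our bounds use no hypothesis.

\subsection{Our results}

Our main result, Theorem~\ref{t:main}, concerns the group model.
Suppose that the preprocessing makes $S$ additions and subtractions, and that each query combines at most $h$ stored values.
For all large $n$ and all $t\ge n$ we show a timeline on which
\[
S+t\log h=\Omega(t\log n).
\]
Hence the offline complexity of $\wt$ queries is $\Theta(t\log n)$ for $m=O(t)$.
Saving more than a constant factor in preprocessing makes the queries polynomially slow.
Every version of the hard timeline is a union of paths, so the bound also applies to the path sums of dynamic trees~\cite{ST83}.
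Thus, in this model, knowledge of the future does not make dynamic trees asymptotically faster.
It also follows that a connectivity algorithm needs $\Omega(t\log n)$ steps if it justifies its answers by concatenating and reversing walks.

The proof has three steps.
First, we sweep a line of irrational slope across a grid in which every vertex is replaced by many copies.
The sweep takes a linear number of updates and exposes all paths that spell the words $\varphi^k(a)$ and $\varphi^k(b)$, where $\varphi$ is a certain automorphism of the free group and $k=\Theta(\log n)$.
Second, we look at the incidence matrix of these paths when the copies are indexed by the free group itself.
A theorem of Lück and Schick~\cite{LS99} expresses a related determinant through the volume of a $k$-fold cover of the figure-eight knot complement.
This volume is linear in $k$, and it is the source of the factor $\log n$.
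Third, we show that polynomially many copies, joined by random permutations, retain a determinant of the same order.

Hyperbolic volume has been used for lower bounds before, by Sleator, Tarjan and Thurston~\cite{STT88} for rotation distance and by Cooper~\cite{Coo99} for the length of group presentations.
Layers joined by permutations appear in~\cite{PD06}.
Our third step is an instance of the polynomial method of Chen, Garza-Vargas, Tropp and van Handel~\cite{CGTH24}.

Our second result, Theorem~\ref{t:short}, has an elementary proof.
If $\sigma t$ stored shortcuts suffice to join any two connected vertices of any version in $h$ steps, then in the worst case
\[
h\log(1+\sigma/h)+\sigma\log(1+h/\sigma)=\Omega(\log n).
\]
The structure of~\cite{KL15} has $\sigma,h=O(\log n)$.
Neither parameter can be improved asymptotically without harming the other.

Both results are for restricted models.
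We do not prove a superlinear word-RAM bound for bare yes/no connectivity queries, and we do not settle the question of~\cite{KL15} about $\ex$ queries.

\subsection{Organization of this paper}

Section~\ref{s:prel} defines the group model and states the tools we use.
Section~\ref{s:timeline} constructs the hard timeline, and Section~\ref{s:group} analyzes it.
Section~\ref{s:short}, which is independent of the preceding ones, deals with shortcuts.
Section~\ref{s:open} lists open problems.

\section{Preliminaries}\label{s:prel}

We write $\log$ for the binary logarithm and $[d]$ for $\{1,\ldots,d\}$.

\subsection{The group model}

Fix a timeline and a list of $q$ $\wt$ queries, and treat the weight of each insertion as a variable.
A \emph{solution} starts from these variables and the constant $0$.
It performs $S$ steps, each of which computes $\pm x\pm y$ from two available values $x$ and $y$.
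It then gives the answer to the $j$-th query as a signed sum of $h_j\ge1$ available values.
The answers must be correct for all integer weights.
The choice of the steps is free of charge and may depend on the timeline and on the queries.

A solution remains valid when some variables are identified or set to $0$.
So in a lower bound we may give the same variable to several insertions.

The following is a form of Morgenstern's bound~\cite{Mor73}.

\begin{lemma}\label{l:morg}
Let $Q$ be a $q\times q$ integer matrix and $\xi$ a vector of $q$ variables.
If a solution computes the entries of $Q\xi$, then
\[
\log\det(I+QQ^T)\le 2\Big(q+S+\sum_{j=1}^q\log h_j\Big).
\]
\end{lemma}
\begin{proof}
Write the coefficient vectors of the available values as the rows of a matrix.
Initially all its minors have absolute value at most $1$.
A minor that uses a newly computed row is a signed sum of two determinants made of older rows.
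Hence a step at most doubles the largest minor, and in the end all minors are at most $2^S$ in absolute value.
By linearity in each row, all minors of $Q$ are at most $2^S\prod_j h_j$.
By the Cauchy--Binet formula, $\det(I+QQ^T)$ is the sum of the squares of all minors of $Q$, including the empty one.
There are $\binom{2q}{q}\le4^q$ of them.
\end{proof}

\subsection{Group rings and volume}

Let $\Gamma$ be a group and $X$ an $s\times s$ matrix over the group ring $\R\Gamma$.
The matrix $X^*$ is obtained by transposing $X$ and inverting all group elements.
We denote by $\tau(X)$ the sum of the coefficients of $1\in\Gamma$ in the diagonal entries of $X$.
The matrix $X$ acts as a bounded operator on $\ell^2(\Gamma)^s$, and $\tau$ extends to a positive trace on the von Neumann algebra generated by such operators.
The \emph{spectral measure} $\mu_X$ is the compactly supported measure on $[0,\infty)$, of total mass $s$, such that
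\[
\int g\,d\mu_X=\tau\big(g(XX^*)\big)\quad\text{for every continuous } g.
\]
It is determined by its moments, so it does not change if $\Gamma$ is replaced by a larger group.

The \emph{Fox derivative} $\partial w/\partial c\in\Z\Gamma$ of a word $w$ with respect to a generator $c$ is a signed sum of prefixes of $w$.
Every occurrence of $c$ contributes the prefix that precedes it.
Every occurrence of $c^{-1}$ contributes, with a minus sign, the prefix that ends with it.

We use one deep result.
It combines Lück's formula for the $L^2$-torsion of a 3-manifold in terms of a presentation with the theorem of Lück and Schick that this torsion equals $-\vol(M)/(6\pi)$.

\begin{lemma}[{\cite{LS99}, \cite[Theorems 4.3 and 4.9]{Luc02}}]\label{l:torsion}
Let $M$ be an orientable, noncompact, complete hyperbolic 3-manifold of finite volume.
Let $\Gamma=\langle c_1,\ldots,c_{s+1}\mid r_1,\ldots,r_s\rangle$ be a presentation of its fundamental group in which $c_{s+1}\ne1$.
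Let $A=(\partial r_i/\partial c_j)_{i,j\le s}$, viewed as a matrix over $\Z\Gamma$.
Then $\mu_A(\{0\})=0$ and
\[
\frac12\int\ln\lambda\,d\mu_A(\lambda)=\frac{\vol(M)}{6\pi}.
\]
\end{lemma}

\section{The hard timeline}\label{s:timeline}

Let $F$ be the free group on $a$ and $b$, and let $\varphi$ be its automorphism
\[
\varphi(a)=aab,\qquad \varphi(b)=ab.
\]
Fix $k\ge1$ and put $N=3^k$.
For $c\in\{a,b\}$ the word $w_c=\varphi^k(c)$ contains no inverses and has length at most $N$.

Reading $a$ as a step to the right and $b$ as a step up, we may view these words as paths in the grid.
We first check that they stay close to a line.
Let $\alpha=(\sqrt5-1)/2$, so that $\alpha^2=1-\alpha$.
The \emph{height} $f(u)$ of a word $u$ is $\alpha$ times the number of letters $a$, minus the number of letters $b$.

\begin{lemma}\label{l:strip}
For each $c\in\{a,b\}$, the heights of all prefixes of $w_c$ lie in an interval of the form $[\theta,\theta+1+\alpha)$.
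\end{lemma}
\begin{proof}
We have $f(\varphi(u))=\alpha^2f(u)$ for every $u$, since this holds for both letters.
We show by induction on $k\ge0$ that all prefixes of $\varphi^k(a)$ have heights in $[0,1+\alpha)$.
This is clear for $k=0$.

Suppose it holds for a word $w$.
Every prefix of $\varphi(w)$ is of the form $\varphi(u)$, $\varphi(u)a$ or $\varphi(u)aa$, where $u$ is a prefix of $w$.
Its height is therefore nonnegative.
In the first two cases it is less than $\alpha^2(1+\alpha)+\alpha=2\alpha<1+\alpha$.
In the third case we may assume that $ua$ is a prefix of $w$, so $f(u)<1$, and the height is less than $\alpha^2+2\alpha=1+\alpha$.

Finally, $w_a=\varphi^{k-1}(a)\,w_b$, so the claim for $w_b$ follows by a translation.
\end{proof}

Let $\pi_a$ and $\pi_b$ be permutations of $[d]$, to be chosen later.
The group $F$ acts from the right on the set $\Omega=\Z_N\times\Z_N\times[d]$ by
\[
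(x,y,i)\cdot a=(x+1,y,\pi_a(i)),\qquad (x,y,i)\cdot b=(x,y+1,\pi_b(i)).
\]
We define a square matrix $Q$ whose rows and columns are indexed by $\{a,b\}\times\Omega$.
Its entry in row $(c,\omega)$ and column $(c',\omega')$ is the number of words $u$ such that $uc'$ is a prefix of $w_c$ and $\omega\cdot u=\omega'$.
In other words, row $(c,\omega)$ lists the edges of the walk that starts at $\omega$ and spells $w_c$.

\begin{lemma}\label{l:timeline}
Let $\xi$ be a vector of variables indexed by $\{a,b\}\times\Omega$.
There is a timeline on $4|\Omega|$ vertices with at most $24|\Omega|$ updates, whose weights are entries of $\xi$, such that:
\begin{enumerate}
\item the first and the last version have no edges,
\item every version is a disjoint union of paths,
\item every entry of $Q\xi$ is the weight of a component of some version.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=\{0,\ldots,2N-1\}^2\times[d]$.
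From each vertex $(x,y,i)$ we draw an $a$-edge to $(x+1,y,\pi_a(i))$ and a $b$-edge to $(x,y+1,\pi_b(i))$, whenever the endpoint exists.
This gives at most $8|\Omega|$ edges.
The directions serve only to describe the construction.
The $c$-edge leaving $(x,y,i)$ has weight $\xi(c,(x\bmod N,y\bmod N,i))$ at each of its insertions.

For $c\in\{a,b\}$ and $\omega=(x,y,i)$ with $0\le x,y<N$, let $P_{c,\omega}$ be the path that starts at $(x,y,i)$ and spells $w_c$.
It stays inside $V$ because $|w_c|\le N$.
Its weight is the entry $(c,\omega)$ of $Q\xi$.

Give the vertex $(x,y,i)$ the height $\alpha x-y$.
Let $W_\theta$ consist of the edges whose endpoints both have heights in $[\theta,\theta+1+\alpha)$.
The two edges leaving a vertex end at heights that differ by exactly $1+\alpha$, so $W_\theta$ contains at most one of them.
The same holds for the two edges entering a vertex.
Every edge increases $x+y$, so $W_\theta$ is a disjoint union of directed paths.
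By Lemma~\ref{l:strip}, every $P_{c,\omega}$ is contained in some $W_\theta$.

We let $\theta$ grow from $-\infty$ to $\infty$.
Whenever $W_\theta$ changes, we perform the deletions first and the insertions afterwards.
Each edge belongs to $W_\theta$ for an interval of values of $\theta$, so the sweep takes at most $16|\Omega|$ updates.
For each of the $2|\Omega|$ paths $P_{c,\omega}$ we pause once, at a graph $W_\theta$ that contains it.
We delete the at most two edges that extend the path, which makes it a component, and then we insert them again.
This takes at most $8|\Omega|$ further updates.
Every version is a subgraph of some $W_\theta$.
\end{proof}

\section{The lower bound in the group model}\label{s:group}

By Lemmas~\ref{l:morg} and~\ref{l:timeline}, it suffices to make $\det(I+QQ^T)$ large while keeping $d$ polynomial in $N$.

Let $J$ be the $2\times2$ matrix over $\Z F$ with entries $J_{c,c'}=\partial w_c/\partial c'$.
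Replace every $u\in F$ in $J$ by the permutation matrix that has ones at the positions $(\omega,\omega\cdot u)$.
The result is exactly $Q$.
This replacement respects products and turns $J^*$ into $Q^T$.

The row sums of $Q$ are at most $N$, and its column sums are at most $|w_a|+|w_b|\le2N$.
By the Schur test, the eigenvalues of $QQ^T$ lie in $[0,R]$, where $R=2N^2$.
The same argument, with $F$ in place of $\Omega$, shows that $\mu_J$ is supported on $[0,R]$.

\subsection{The free group}

\begin{lemma}\label{l:free}
$\displaystyle\int\ln(1+\lambda)\,d\mu_J(\lambda)\ge k/5-2$.
\end{lemma}
\begin{proof}
Consider the group
\[
\Gamma_k=\langle a,b,z\mid zaz^{-1}w_a^{-1},\ zbz^{-1}w_b^{-1}\rangle=F\rtimes_{\varphi^k}\Z .
\]
The automorphism $\varphi$ acts on $\Z^2$ by the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
So $\Gamma_1$ is the fundamental group of the punctured torus bundle with this monodromy, which is the complement of the figure-eight knot.
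This manifold is hyperbolic and has volume $v=2.0298\ldots$ (see~\cite{Thu80}).
The group $\Gamma_k$ is the fundamental group of its $k$-fold cyclic cover, which has volume $kv$.

In $\Z\Gamma_k$, the Fox derivatives of the two relators with respect to $a$ and $b$ form the matrix $A=Z-J$, where $Z=zI$.
Lemma~\ref{l:torsion} gives
\[
\int\ln\lambda\,d\mu_A(\lambda)=\frac{kv}{3\pi}\ge\frac k5 .
\]
As $Z$ is unitary, we have $AA^*+(Z+J)(Z+J)^*=2(I+JJ^*)$, and so $AA^*\le2(I+JJ^*)$.
The logarithm is operator monotone and $\tau$ is positive.
Hence, for every $\varepsilon>0$,
\[
\frac k5\le\int\ln(\varepsilon+\lambda)\,d\mu_A(\lambda)\le\int\ln(\varepsilon+2+2\lambda)\,d\mu_J(\lambda).
\]
As $\varepsilon\to0$, the right-hand side tends to $2\ln2+\int\ln(1+\lambda)\,d\mu_J(\lambda)$.
\end{proof}

\subsection{Polynomially many copies}

It is tempting to choose permutations under which $\Omega$ looks exactly like $F$ up to distance $N^{O(1)}$.
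That would make $d$ exponential in $N$, and we would be left with a bound of only $t\log\log n$.
We use random permutations instead, and argue as in~\cite{CGTH24}.

\begin{lemma}\label{l:finite}
Let $k$ be large enough and $d=N^{13}$.
There are permutations $\pi_a,\pi_b$ of $[d]$ such that
\[
\ln\det(I+QQ^T)\ge(k/5-5)\,|\Omega|.
\]
\end{lemma}
\begin{proof}
We first replace the logarithm by a polynomial.
Let
\[
p(\lambda)=\ln(1+R)-\sum_{j=1}^{R}\frac1j\left(\frac{R-\lambda}{R+1}\right)^j .
\]
For $\lambda\in[0,R]$ the full series equals $\ln(1+\lambda)$.
The omitted terms are nonnegative, and their sum is at most $\frac1{R+1}\sum_{j\ge0}(\frac R{R+1})^j=1$.
Thus on $[0,R]$ we have
\begin{equation}\label{e:p}
\ln(1+\lambda)\le p(\lambda)\le\ln(1+\lambda)+1\qquad\text{and}\qquad p(\lambda)\le\ln(1+R).
\end{equation}

For the moment let $d$ vary.
Choose $\pi_a$ and $\pi_b$ independently and uniformly at random, and put
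\[
\psi(d)=\frac{\mathbb E\,\tr p(QQ^T)}{|\Omega|}.
\]
The matrix $Q$ has $2|\Omega|$ rows, so $0\le\psi(d)\le U$, where $U=2\ln(1+R)$.

Next we show that $\psi$ is a rational function of low degree.
Write the sum of the two diagonal entries of $p(JJ^*)$ as $\sum_w\gamma_w w$.
Here $w$ ranges over reduced words of length at most $\ell=2NR=4N^3$, and the coefficient of the empty word is $\gamma_1=\int p\,d\mu_J$.
The trace of $p(QQ^T)$ is the sum over $w$ of $\gamma_w$ times the number of points of $\Omega$ fixed by $w$.
Therefore
\[
\psi(d)=\sum_w\gamma_w\Pr[\,w\text{ fixes the point }1\in[d]\,],
\]
where the sum is restricted to the words in which the exponent sums of both $a$ and $b$ are divisible by $N$.

Let $d\ge\ell$ and $x=1/d$.
If a nonempty word $w$ fixes the point $1$, then it traces a closed walk in $[d]$.
The visited points and the traversed edges form a rooted labelled graph.
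We group the outcomes by the isomorphism type of this graph.
A type with $s$ vertices, $e_a$ edges labelled $a$ and $e_b$ edges labelled $b$ occurs with probability
\[
\frac{\prod_{j=1}^{s-1}(d-j)}{\prod_{j=0}^{e_a-1}(d-j)\prod_{j=0}^{e_b-1}(d-j)}
=x^{e_a+e_b-s+1}\,\frac{\prod_{j=1}^{s-1}(1-jx)}{\prod_{j=1}^{e_a-1}(1-jx)\prod_{j=1}^{e_b-1}(1-jx)} .
\]
Since $w$ is reduced, the graph contains a cycle.
Hence $s\le e_a+e_b\le\ell$, and the expression vanishes at $x=0$.
The set of types does not depend on $d$.
With the common denominator $g(x)=\prod_{j=1}^{\ell-1}(1-jx)^2$ we obtain
\[
\psi(d)=\frac{u(1/d)}{g(1/d)}\qquad\text{for all }d\ge\ell,
\]
where $u$ is a polynomial of degree at most $D=3\ell$ and $u(0)=\gamma_1$.
As $0<g(1/d)\le1$, we have
\begin{equation}\label{e:u}
0\le u(1/d)\le\psi(d)\le U\qquad\text{for all }d\ge\ell.
\end{equation}

We now bound the derivative of $u$.
Let $d_0=2D^2$, and let $\|\cdot\|$ denote the maximum absolute value on $[0,1/d_0]$.
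The Markov brothers' inequality gives $\|u'\|\le2D^2d_0\|u\|=d_0^2\|u\|$.
Every point of the interval is within $1/(2d_0^2)$ of a point $1/d$ with $d\ge d_0$.
By~\eqref{e:u} we get $\|u\|\le U+\|u\|/2$.
Consequently $\|u\|\le2U$ and
\[
\|u'\|\le2Ud_0^2=O(N^{12}\log N).
\]
For $d=N^{13}$ and large $k$ it follows that $\psi(d)\ge u(1/d)\ge\gamma_1-1$.

Combining this with~\eqref{e:p} and Lemma~\ref{l:free}, we conclude that
\[
\frac{\mathbb E\ln\det(I+QQ^T)}{|\Omega|}\ge\psi(d)-2\ge\int\ln(1+\lambda)\,d\mu_J(\lambda)-3\ge\frac k5-5 .
\]
Some choice of the permutations attains at least the expectation.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
There are constants $\delta>0$ and $n_0$ with the following property.
For all $t\ge n\ge n_0$ there is a timeline of length $t$ on $n$ vertices, whose versions are disjoint unions of paths, and a list of $q\le t$ $\wt$ queries such that every solution in the group model satisfies
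\[
S+\sum_{j=1}^q\log h_j\ge\delta\,t\log n .
\]
In particular, answering the queries offline takes $\Omega(t\log n)$ operations.
If $S\le\frac\delta2\,t\log n$, then some query combines at least $n^{\delta/2}$ values.
\end{theorem}
\begin{proof}
Let $k$ be the largest integer with $25\cdot3^{15k}\le n$, so that $k=\Theta(\log n)$.
Take the permutations from Lemma~\ref{l:finite}.
Then $|\Omega|=N^{15}\le n/25$.
Put $r=\lfloor(t-1)/(24|\Omega|)\rfloor$, which is at least $1$.

We run the timeline of Lemma~\ref{l:timeline} $r$ times on the same vertices, each time with new variables.
We pad it to length $t$ by repeatedly inserting and deleting an edge of weight $0$ between two unused vertices.
There are $q=2r|\Omega|$ queries, and $(t-1)/24\le q\le t$.
Their matrix $\widehat Q$ is block diagonal with $r$ copies of $Q$.
For large $k$ this gives
\[
\log\det(I+\widehat Q\widehat Q^T)\ge r\,(k/5-5)\,|\Omega|=q\,(k/10-5/2).
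\]
By Lemma~\ref{l:morg},
\[
S+\sum_j\log h_j\ge q\,(k/20-9/4)=\Omega(t\log n).
\]
The last two claims follow because the $j$-th query costs $h_j-1\ge\log h_j$ operations and $q\le t$.
\end{proof}

The theorem also covers problems in which component weights do not appear.

\begin{corollary}\label{c:paths}
On a dynamic forest with $t$ links and cuts, all known in advance, each of the following tasks takes $\Omega(t\log n)$ operations in the worst case:
\begin{enumerate}
\item computing $t$ given path sums in the group model,
\item producing a connecting walk for each of $t$ given pairs of vertices, each in a given version.
\end{enumerate}
In the second task every insertion supplies a walk of one edge, and an operation reverses a walk or concatenates two walks.
An edge followed by its own reversal may be cancelled free of charge.
\end{corollary}
\begin{proof}
Every queried component in Theorem~\ref{t:main} is a path, so its weight is the path sum between its ends.
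This proves the first claim.
For the second, map a walk to the sum of the weights of its edges, where an edge traversed against its direction counts with a minus sign.
Concatenation becomes addition, reversal becomes negation, and cancellation has no effect.
In a forest, every walk from the first to the last vertex of $P_{c,\omega}$ is mapped to the weight of $P_{c,\omega}$.
\end{proof}

Theorem~\ref{t:main} is tight, even for general graphs.
For every dyadic interval $I$ of versions, the structure of~\cite[Section~3]{KL15} stores some components of the graph $\bigcap_{i\in I}G_i$.
Each of them is obtained by merging components stored for the parent interval along some additional edges.
The total number of components and edges involved is $O(m+t\log n)$.
Moreover, every component of every version is one of the stored ones, with the same edge set.
So we can compute the weights of all stored components from the top down with $O(m+t\log n)$ additions.
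Afterwards every $\wt$ query reads a single value.

\section{The lower bound for shortcuts}\label{s:short}

A \emph{shortcut graph} for a timeline is an arbitrary graph $H$ on $V$.
We say that it has \emph{diameter at most $h$} if, for every version and every component $C$ of that version, the induced subgraph $H[C]$ has diameter at most $h$.
This models a structure that confirms $\fa(u,v,i,i)$ by following $h$ stored links, each between two vertices that are connected in $G_i$.
The time needed to build $H$ and to choose the links is not counted.

The structure of~\cite{KL15} is of this kind.
Pick a representative vertex in every stored component, and turn every pointer between two stored components into an edge between their representatives.
For $t=O(n)$ this gives a shortcut graph with $O(t\log n)$ edges and diameter $O(\log n)$.

Our timeline uses a grid of matchings as in~\cite{PD06}, changed in bit-reversal order.
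Let $K\ge2$ be a power of two and $V=\{0,\ldots,K\}\times\Z_{K+1}$.
The first coordinate of a vertex is its \emph{column}.
For $0\le x<K$, \emph{gap} $x$ initially consists of the edges joining $(x,y)$ to $(x+1,y)$ for all $y$.
To \emph{switch} it, we replace these edges by those joining $(x,y)$ to $(x+1,y+1)$.
In round $j=1,\ldots,K$ we switch the gap whose $(\log K)$-bit number is the reversal of $j-1$.

We have $n=(K+1)^2$ and $t=2K(K+1)+1\le2n$.
For $0\le j<K$, let $G^{(j)}$ be the version reached after $j$ rounds.
It consists of $K+1$ paths, each of which has one vertex in every column.

\begin{lemma}\label{l:life}
Two vertices whose columns differ by $\ell\ge1$ are connected in at most $4K/\ell$ of the versions $G^{(0)},\ldots,G^{(K-1)}$.
\end{lemma}
\begin{proof}
The vertices $(x,y)$ and $(x+\ell,y')$ are connected iff the number of switched gaps between them is congruent to $y'-y$ modulo $K+1$.
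This number lies between $0$ and $K$ and never decreases.
So the two vertices are connected during one interval of rounds, in which none of these $\ell$ gaps is switched.
The $\ell$ gaps include a dyadic block of size $2^i>\ell/4$.
In bit-reversal order, any $K/2^i$ consecutive rounds switch a gap of this block.
Hence the interval contains at most $K/2^i$ of the versions $G^{(j)}$.
\end{proof}

\begin{theorem}\label{t:short}
If a shortcut graph for the above timeline has $\sigma t$ edges and diameter at most $h$, then
\[
h\ln(1+\sigma/h)+\sigma\ln(1+h/\sigma)=\Omega(\log n).
\]
\end{theorem}
\begin{proof}
For every $j<K$ and every vertex $u$ in a column $x\ge1$, consider the query that joins $u$ to the vertex of column $0$ in its component of $G^{(j)}$.
There are $K^2(K+1)$ queries.
For each of them fix a simple path of at most $h$ shortcuts inside the component.
Let $x=x_0,x_1,\ldots,x_e=0$ be the columns that it visits.
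Put $d_i=|x_i-x|+1$ and $\ell_i=|x_i-x_{i-1}|\ge1$.
Then $d_0=1$, $d_e=x+1$ and $d_i\le d_{i-1}+\ell_i$.
It follows that
\[
\ln(x+1)\le\sum_{i=1}^e\ln(1+\ell_i/d_{i-1}).
\]
We call the $i$-th summand the \emph{gain} of the $i$-th step.
Since $\ln K!\ge K(\ln K-1)$, the total gain over all queries is at least $K^2(K+1)(\ln K-1)$.

Let $\beta=\sigma/h$.
The steps with $\ell_i/d_{i-1}<\beta$ gain at most $h\ln(1+\beta)$ per query.
We charge the other steps to the shortcuts that they use.

Fix a shortcut whose ends are $\ell$ columns apart, and an integer $d\ge1$.
We count the steps that use this shortcut and have $d_{i-1}=d$.
There are two directions and, by Lemma~\ref{l:life}, at most $4K/\ell$ choices of $j$.
There are then at most two choices of $x$, and these data determine $u$.
So there are at most $16K/\ell$ such steps.
The total gain charged to the shortcut is therefore at most
\[
\frac{16K}{\ell}\sum_{1\le d\le\ell/\beta}\ln(1+\ell/d)
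\le16K\int_0^{1/\beta}\ln(1+1/y)\,dy
=16K\left(\ln(1+1/\beta)+\frac{\ln(1+\beta)}{\beta}\right).
\]
There are $\sigma t\le3\sigma K(K+1)$ shortcuts.
Adding both contributions and dividing by $K^2(K+1)$, we get
\[
\ln K-1\le49\,h\ln(1+\sigma/h)+48\,\sigma\ln(1+h/\sigma).\qedhere
\]
\end{proof}

The expression in Theorem~\ref{t:short} is at most $h(1+\ln(1+\sigma/h))$ and, by symmetry, at most $\sigma(1+\ln(1+h/\sigma))$.
This yields the following.

\begin{corollary}
For the above timeline:
\begin{enumerate}
\item a shortcut graph with $O(t\log n)$ edges has diameter $\Omega(\log n)$,
\item a shortcut graph of diameter $O(\log n)$ has $\Omega(t\log n)$ edges,
\item a shortcut graph with $O(t)$ edges has diameter $n^{\Omega(1)}$.
\end{enumerate}
\end{corollary}

\section{Open problems}\label{s:open}

Theorem~\ref{t:main} says that a faster offline connectivity algorithm could not carry edge weights along as black-box group elements.
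Is there nevertheless an $o(t\log n)$ algorithm for yes/no queries on the word RAM?

In the group model, a determinant cannot certify more than about $t\log n$ operations, so our argument says nothing about queries after $O(t\log n)$ preprocessing.
Does the trade-off of Theorem~\ref{t:short} hold for path sums when the stored values may be subtracted from each other?

Our hard timeline uses random permutations, and the constant $\delta$ is small.
It would be interesting to have an explicit timeline, and a proof of Lemma~\ref{l:free} that avoids hyperbolic geometry.

Finally, the question of~\cite{KL15} about $\ex$ queries, which ask whether two vertices are connected in some version of a given range, remains open.
We do not know whether the product of preprocessing and query time can be $O(t^{2-\varepsilon})$.

\begin{thebibliography}{99}

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
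Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{AS87}
N.~Alon and B.~Schieber.
Optimal preprocessing for answering on-line product queries.
Technical report, Tel Aviv University, 1987.

\bibitem{Cha97}
B.~Chazelle.
Lower bounds for off-line range searching.
\emph{Discrete Comput. Geom.}, 17:53--65, 1997.

\bibitem{CGTH24}
C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp, and R.~van Handel.
A new approach to strong convergence.
arXiv:2405.16026, 2024.

\bibitem{Coo99}
D.~Cooper.
The volume of a closed hyperbolic 3-manifold is bounded by $\pi$ times the length of any presentation of its fundamental group.
\emph{Proc. Amer. Math. Soc.}, 127:941--942, 1999.

\bibitem{Epp94}
D.~Eppstein.
Offline algorithms for dynamic minimum spanning tree problems.
\emph{J. Algorithms}, 17:237--250, 1994.

\bibitem{KL15}
A.~Karczmarz and J.~Łącki.
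Fast and simple connectivity in graph timelines.
In \emph{WADS}, 2015. arXiv:1506.02973.

\bibitem{LS13}
J.~Łącki and P.~Sankowski.
Reachability in graph timelines.
In \emph{ITCS}, 2013.

\bibitem{Luc02}
W.~Lück.
\emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}.
Springer, 2002.

\bibitem{LS99}
W.~Lück and T.~Schick.
$L^2$-torsion of hyperbolic manifolds of finite volume.
\emph{Geom. Funct. Anal.}, 9:518--567, 1999.

\bibitem{Mor73}
J.~Morgenstern.
Note on a lower bound of the linear complexity of the fast Fourier transform.
\emph{J. ACM}, 20:305--306, 1973.

\bibitem{Pat11}
M.~Pătraşcu.
Unifying the landscape of cell-probe lower bounds.
\emph{SIAM J. Comput.}, 40:827--847, 2011.

\bibitem{PD06}
M.~Pătraşcu and E.~D.~Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM J. Comput.}, 35:932--963, 2006.

\bibitem{PSS19}
R.~Peng, B.~Sandlund, and D.~D.~Sleator.
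Optimal offline dynamic 2,3-edge/vertex connectivity.
In \emph{WADS}, 2019. arXiv:1708.03812.

\bibitem{ST83}
D.~D.~Sleator and R.~E.~Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. Syst. Sci.}, 26:362--391, 1983.

\bibitem{STT88}
D.~D.~Sleator, R.~E.~Tarjan, and W.~P.~Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.}, 1:647--681, 1988.

\bibitem{Thu80}
W.~P.~Thurston.
\emph{The Geometry and Topology of Three-Manifolds}.
Lecture notes, Princeton University, 1980.

\bibitem{Yao82}
A.~C.~Yao.
Space-time tradeoff for answering range queries.
In \emph{STOC}, 1982.

\end{thebibliography}

\end{document}
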